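\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[The classification of quasisymmetric tensor categories]
{A direct proof of the classification of quasisymmetric tensor categories}
\author{Claude}
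\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Deligne \cite{De} proved that a symmetric tensor category\footnote{The
ground field is $\CC$ everywhere.} of exponential growth is the
representation category $\Rep(G,u)$ of a supergroup $G$ with a parity
element $u$. Drinfeld \cite{Dr1,Dr2} had earlier shown how an associator
$\Phi$ and an invariant symmetric $2$-tensor $t$ deform a representation
category into a braided one. When $t$ is nilpotent his formulas need no
formal parameter, and they define a braided category $\cC(G,u,t)$ over
$\CC$. This category is {\it quasisymmetric}: any two of its simple objects
centralize each other. The main theorem of Etingof and Gelaki
\cite[Theorem 2.18]{EG} asserts that all quasisymmetric categories of
exponential growth arise in this way, and that the category determines
$(G,u,t)$.

To deduce this from Deligne's theorem one has to undo Drinfeld's
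deformation. In \cite{EG} this is done by moving the category along a
one-parameter subsemigroup of the Grothendieck-Teichm\"uller semigroup. The
subsemigroup is supplied by \cite[Proposition 5.2]{Dr2}, which rests on the
theorem that associators form a torsor under the Grothendieck-Teichm\"uller
group, and through it on the structure of the prounipotent completions of
pure braid groups. The most economical form of this theory known to us is
Bar-Natan's \cite{BN} (see also Kassel and Turaev \cite{KT}). There an
associator is shown to give an isomorphism, compatible with cabling, between
completed parenthesized braids and completed parenthesized chord diagrams.
One can then undo the deformation by letting parenthesized braids act on the
category and applying the inverse isomorphism.

The purpose of this paper is to give a proof which needs none of this
theory. We regard Drinfeld's formulas as equations for an unknown symmetric
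structure, solve them by iteration, and check the axioms for the solution by
induction on the length of objects. The induction rests on one observation:
the first failure of an axiom commutes with everything that vanishes on
simple objects. This is enough to make the defining equations of $\Phi$
applicable, and they show that there is no failure. Braid groups, their
completions and the Grothendieck-Teichm\"uller semigroup do not appear, and
no result of \cite{EG} is used. Besides basic facts on tensor categories and
Tannakian reconstruction, we use Drinfeld's construction, which is needed to
state the theorem; Deligne's theorem, which is its case $t=0$; and
Mac Lane's coherence theorem for at most four letters.

Several ingredients are borrowed. Quasisymmetric categories go back to
\cite{EK}, and the categorical form of Drinfeld's construction to Cartier
\cite{Ca}. The formula for the symmetry is Drinfeld's unitarization of the
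braiding \cite{Dr1}. The formula $t=\log\beta^2$, the termination of series
on objects of finite length, and the final reduction to Deligne's theorem are
as in \cite{EG}. Studying the lowest order error in the pentagon and the two
hexagons is a familiar technique in the construction of associators
\cite{Dr2,BN}. The invertibility of Drinfeld's construction is, as explained
above, known in substance; our contribution is its direct proof.

In Section 2 we prove two lemmas on objects of finite length and recall
Drinfeld's construction. In Section 3 we invert the construction. In
Section 4 we deduce all three parts of the classification theorem. The
further results of \cite{EG}, on fiber functors and coconnected Hopf
algebras, are not treated here.

\section{Quasisymmetric categories}

A {\it tensor category} will mean an essentially small $\CC$-linear abelian
rigid monoidal category with bilinear tensor product, finite dimensional
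spaces of morphisms, objects of finite length, and
$\mathrm{End}(\one)=\CC$. Its tensor product is exact in each variable. It
has {\it exponential growth} if for each object $Y$ the length of $Y^{\ot n}$
is bounded by a geometric progression in $n$. Associativity constraints go
from $(X\ot Y)\ot Z$ to $X\ot(Y\ot Z)$, and unit constraints are suppressed.

\subsection{Small endomorphisms}

Let $\cC$ be a tensor category. A {\it word} in $n$ letters is a formal
tensor product of $X_1,\dots,X_n$, each taken once, in some order and with
some bracketing. It defines a functor $\cC^n\to\cC$. The {\it length} of a
tuple of objects $X=(X_1,\dots,X_n)$ is the sum of the lengths of the $X_i$.

\begin{definition}
A natural endomorphism of a word is {\it small} if it vanishes on all tuples
of simple objects.
\end{definition}

\begin{lemma}\label{key}
Let $f,d$ be natural endomorphisms of a word $W$, with $f$ small. If $d$
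vanishes on all tuples of length $<N$, then $df$ and $fd$ vanish on all
tuples of length $\le N$.
\end{lemma}

\begin{proof}
Let $X$ have length $\le N$; we may assume that all $X_i\ne0$. Choose simple
quotients $Q_i=X_i/X_i'$. Since $f_Q=0$, the image of $f_X$ lies in the
kernel of $W(X)\to W(Q)$. By exactness, this kernel is the sum of the
subobjects $W(X_1,\dots,X_i',\dots,X_n)$, each of which is killed by $d_X$.
So $d_Xf_X=0$. The same argument in the opposite category gives $f_Xd_X=0$.
\end{proof}

It follows by induction that a product of $N$ small endomorphisms vanishes
on tuples of length $\le N$. Hence small endomorphisms may be substituted
into noncommutative power series.

\subsection{Rigidity}

We will be changing the associativity constraint, and need to know that duals
survive.

\begin{lemma}\label{rigid}
Let $\cC$ be a tensor category with associativity constraint $\alpha$. Let
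$a$ be another associativity constraint for the same tensor product and unit,
equal to $\alpha$ on triples of simple objects. Then $\cC$ is also rigid with
respect to $a$.
\end{lemma}

\begin{proof}
Let $(X^*,\ev_X,\coev_X)$ be the left dual of $X$ for $\alpha$. Form the two
zigzags using $a$:
$$
z_X=(1\ot\ev_X)\,a\,(\coev_X\ot1),\qquad
z'_X=(\ev_X\ot1)\,a^{-1}(1\ot\coev_X).
$$
They are natural in $X$, because $(f\ot1)\coev_X=(1\ot f^*)\coev_Y$ and
$\ev_Y(1\ot f)=\ev_X(f^*\ot1)$ for $f:X\to Y$. If $X$ is simple, then so is
$X^*$, and both zigzags are identities. By the five lemma they are invertible
for all $X$. Replace $\coev_X$ by $(z_X^{-1}\ot1)\coev_X$. The first zigzag
becomes the identity, which in any monoidal category forces the second to be
idempotent. But the second is now $z'_X(z_X^{-1})^*$, which is invertible, so
it is the identity too. Right duals are handled in the same way.
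\end{proof}

\subsection{Quasisymmetric and unipotent categories}

Suppose that $\cC$ has associativity constraint $\alpha$ and braiding
$\beta$. Write $\beta^+=\beta$, $\beta^-_{X,Y}=\beta_{Y,X}^{-1}$ and
$\beta^2_{X,Y}=\beta_{Y,X}\beta_{X,Y}$. Abbreviating $X_i$ to $i$ and
$X_i\ot X_j$ to $ij$, we can write the pentagon and the two hexagon axioms as
\begin{align}
\alpha_{1,2,34}\,\alpha_{12,3,4}
&=(1\ot\alpha_{2,3,4})\,\alpha_{1,23,4}\,(\alpha_{1,2,3}\ot1),\label{pent}\\
\beta^\pm_{12,3}
&=\alpha_{3,1,2}\,(\beta^\pm_{1,3}\ot1)\,\alpha_{1,3,2}^{-1}\,
(1\ot\beta^\pm_{2,3})\,\alpha_{1,2,3}.\label{hex}
\end{align}

\begin{definition}
A braided tensor category is {\it quasisymmetric} if $\beta^2-1$ is small. A
tensor category is {\it unipotent} if all its simple objects are isomorphic
to $\one$.
\end{definition}

\begin{example}\label{unip}
A braided unipotent category is quasisymmetric, since
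$\beta^2_{\one,\one}=1$. It has exponential growth, since length is
multiplicative in it.
\end{example}

\subsection{Construction of quasisymmetric categories}\label{constr}

An {\it associator} is a series $\Phi(x,y)$ in noncommuting variables, with
constant term $1$, which satisfies
\begin{multline}\label{Ppent}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23})
\end{multline}
and
\begin{equation}\label{Phex}
e^{\pm(t_{13}+t_{23})/2}=\Phi(t_{13},t_{12})\,e^{\pm t_{13}/2}\,
\Phi(t_{13},t_{23})^{-1}\,e^{\pm t_{23}/2}\,\Phi(t_{12},t_{23}).
\end{equation}
These are identities in the degree completion of the algebra generated by
symbols $t_{ij}$ (with four indices and three indices, respectively), subject
to the relations
\begin{equation}\label{rel}
t_{ij}=t_{ji},\qquad [t_{ij},t_{ik}+t_{jk}]=0,\qquad [t_{ij},t_{kl}]=0
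\end{equation}
for distinct $i,j,k,l$. Drinfeld's Lie associators \cite{Dr2} are
examples.\footnote{Equation \eqref{Phex} with the minus sign is Drinfeld's
second hexagon equation, inverted and relabeled.} We fix an arbitrary
associator $\Phi$ for the rest of the paper.

\begin{definition}
Let $\cC$ be a symmetric tensor category with associativity constraint $a$
and symmetry $\sigma$. An {\it infinitesimal braiding} on $\cC$ is a natural
endomorphism $t$ of $X_1\ot X_2$ such that
$\sigma_{X,Y}t_{X,Y}=t_{Y,X}\sigma_{X,Y}$ and $t_{12,3}=t_{13}+t_{23}$. Here
$t_{12,3}=t_{X_1\ot X_2,X_3}$, and $t_{ij}$ is $t_{X_i,X_j}$ transported to
$(X_1\ot X_2)\ot X_3$ by means of $a$ and $\sigma$.
\end{definition}

Given a small infinitesimal braiding $t$, Drinfeld's construction
\cite{Dr2,Ca} keeps the tensor product and the unit, and puts
\begin{equation}\label{drin}
\beta=\sigma\circ e^{t/2},\qquad
\alpha=a\circ\Phi\bigl(t\ot1,\;a^{-1}(1\ot t)a\bigr).
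\end{equation}
The $t_{ij}$ satisfy \eqref{rel}, and the axioms \eqref{pent}, \eqref{hex}
turn into \eqref{Ppent}, \eqref{Phex}. The triangle axiom is unaffected, as
$t_{\one,X}$ and $t_{X,\one}$ vanish. By Lemma \ref{rigid} the result is a
braided tensor category, and it is quasisymmetric because $\beta^2=e^t$.

\section{Inversion of Drinfeld's construction}

In this section $(\cC,\alpha,\beta)$ is an arbitrary quasisymmetric category.
No growth condition is needed.

\subsection{Construction of the symmetric structure}

Let us solve \eqref{drin} for $(a,\sigma,t)$, ignoring all axioms for the
moment. Put
\begin{equation}\label{tsig}
t=\log\beta^2,\qquad \sigma=\beta\circ e^{-t/2}.
\end{equation}
Then $t$ is small. Since $\beta_{X,Y}$ intertwines $\beta^2_{X,Y}$ with
$\beta^2_{Y,X}$, we have
\begin{equation}\label{sym}
\sigma_{X,Y}t_{X,Y}=t_{Y,X}\sigma_{X,Y},\qquad
\sigma_{Y,X}\sigma_{X,Y}=1,\qquad \beta^\pm=\sigma\circ e^{\pm t/2}.
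\end{equation}

\begin{lemma}\label{fixed}
There is a unique natural isomorphism $a$ satisfying the second equation in
\eqref{drin}.
\end{lemma}

\begin{proof}
Put $x=t\ot1$ and $y=\alpha^{-1}(1\ot t)\alpha$; these are small. Write
$a=\alpha\varphi^{-1}$, where $\varphi$ is a natural automorphism of
$(X_1\ot X_2)\ot X_3$. The equation becomes
$$
\varphi=T(\varphi),\qquad\text{where }\
T(\varphi):=\Phi(x,\varphi y\varphi^{-1}).
$$
Suppose that $\varphi$ and $\psi$ agree on tuples of length $<N$. By Lemma
\ref{key} with $d=\psi^{-1}\varphi-1$, the automorphism $\psi^{-1}\varphi$
commutes with $y$ on tuples of length $\le N$, so $T(\varphi)=T(\psi)$ on
such tuples. Thus $T$ has at most one fixed point, and the sequence $T^m(1)$
stabilizes on every tuple to give one.
\end{proof}

\subsection{Verification of the axioms}

A {\it path} between words in the same letters is a sequence of steps, each
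of which is an instance of $a^{\pm1}$ or $\sigma$, applied to subwords and
tensored with identities. A path defines a natural isomorphism, whose inverse
is given by the reversed path. We use Mac Lane's coherence theorem
(\cite{ML}; see also \cite{CL}) in its combinatorial form:

\smallskip
\noindent{\it Modulo cancellation of inverse steps, naturality of $a$ and
$\sigma$, and functoriality of $\ot$, every closed path is a product of
conjugates of pentagons and hexagons in the same letters, traversed in either
direction.}
\smallskip

\noindent So if these pentagons and hexagons commute on a given tuple, then
every closed path is the identity on that tuple.

\begin{proposition}\label{axioms}
The isomorphisms $a$ and $\sigma$ make $\cC$ a symmetric tensor category, and
$t$ is an infinitesimal braiding on it.
\end{proposition}

\begin{proof}
Let $n$ be $3$ or $4$, and let $W_0$ be the word $(X_1\ot X_2)\ot X_3$ or
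$((X_1\ot X_2)\ot X_3)\ot X_4$, respectively. For distinct $i,j$, choose a
word containing the subword $X_i\ot X_j$, apply $t$ to this subword, and
transport the result to $W_0$ along a chosen path. This defines a natural
endomorphism $t_{ij}$ of $W_0$. Define $t_{ij,k}$ and $t_{k,ij}$ in the same
way from $t_{X_i\ot X_j,X_k}$ and $t_{X_k,X_i\ot X_j}$. All of them are
small, since \eqref{hex} gives $\beta^+_{ij,k}=\beta^-_{ij,k}$ on simple
objects.

We prove the following statements for every $n$-tuple $X$, first for $n=3$
and then for $n=4$, by induction on the length of $X$.
\begin{enumerate}
\item[(A)] Every closed path is the identity on $X$.
\item[(B)] $t_{ij,k}=t_{ik}+t_{jk}$ on $X$ for all distinct $i,j,k$.
\end{enumerate}
Assume that they hold for all $n$-tuples shorter than $X$. All equalities in
the three steps below are meant on $X$.

\smallskip
{\it Step 1: the relations \eqref{rel}.} If $\gamma$ is a closed path, then
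$\gamma-1$ vanishes on shorter tuples. By Lemma \ref{key}, $\gamma$ commutes
on $X$ with all small endomorphisms. Hence the values on $X$ of $t_{ij}$,
$t_{ij,k}$ and $t_{k,ij}$ do not depend on the chosen paths. Nor do they
depend on the chosen words. Indeed, two words containing a given subword are
joined by a path which treats that subword as a single letter, and such a
path intertwines the endomorphisms of the subword, by naturality. Now
\eqref{sym} gives $t_{ij}=t_{ji}$ and $t_{ij,k}=t_{k,ij}$.

Computing both operators in the same word, we find that $t_{ij}$ commutes
with $t_{kl}$ by functoriality of $\ot$, and with $t_{ij,k}$ by naturality of
$t$. By Lemma \ref{key} it also commutes with $t_{ij,k}-t_{ik}-t_{jk}$, which
vanishes on shorter tuples. So $[t_{ij},t_{ik}+t_{jk}]=0$. Thus the $t_{ij}$
satisfy \eqref{rel} on $X$, and therefore also the equations \eqref{Phex} and,
if $n=4$, \eqref{Ppent}.

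\smallskip
{\it Step 2: the case $n=3$.} Substitute $\beta^\pm=\sigma e^{\pm t/2}$ and
the formula \eqref{drin} for $\alpha$ into \eqref{hex}, and move all
occurrences of $a$ and $\sigma$ to the left. This transports each occurrence
of $t$ to $W_0$, so we get
$$
\sigma_{12,3}\,e^{\pm t_{12,3}/2}
=\gamma\,\Phi(t_{13},t_{12})\,e^{\pm t_{13}/2}\,
\Phi(t_{13},t_{23})^{-1}\,e^{\pm t_{23}/2}\,\Phi(t_{12},t_{23}),
$$
where $\gamma=a_{3,1,2}(\sigma_{1,3}\ot1)a_{1,3,2}^{-1}(1\ot\sigma_{2,3})
a_{1,2,3}$. By \eqref{Phex}, this says that
$$
\sigma_{12,3}\,e^{\pm t_{12,3}/2}=\gamma\,e^{\pm(t_{13}+t_{23})/2}.
$$
Multiplying the plus equation on the left by the inverse of the minus
equation gives $e^{t_{12,3}}=e^{t_{13}+t_{23}}$. Both exponents are
nilpotent, so $t_{12,3}=t_{13}+t_{23}$. Hence $\sigma_{12,3}=\gamma$, which
is the hexagon for $(a,\sigma)$. The same argument applies with the letters
permuted. This proves (B), and Mac Lane's theorem gives (A).

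\smallskip
{\it Step 3: the case $n=4$.} The case $n=3$ is now known for all triples of
objects. It gives all hexagons in four letters. It also gives (B), by
computing in words of the form $W(X_i,X_j,X_k)\ot X_l$. Substituting
\eqref{drin} into \eqref{pent} as in Step 2, we get
$$
\gamma'\,\Phi(t_{12},t_{2,34})\,\Phi(t_{12,3},t_{34})
=\gamma''\,\Phi(t_{23},t_{34})\,\Phi(t_{1,23},t_{23,4})\,\Phi(t_{12},t_{23}),
$$
where $\gamma'$ and $\gamma''$ are the two sides of the pentagon axiom for
$a$. By (B) and \eqref{Ppent} the two products of values of $\Phi$ are equal,
so $\gamma'=\gamma''$. The same holds with the letters permuted, and
Mac Lane's theorem gives (A). This completes the induction.

\smallskip
It remains to consider the unit and duals. As $\beta^2_{X,\one}$ and
$\beta^2_{\one,Y}$ are identities, \eqref{drin} gives
$a_{X,\one,Y}=\alpha_{X,\one,Y}$, so the triangle axiom holds for $a$. As $t$
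is small, $a=\alpha$ on triples of simple objects, so Lemma \ref{rigid} gives
rigidity.
\end{proof}

\begin{corollary}\label{invert}
Every quasisymmetric category is obtained by \eqref{drin} from a unique
symmetric structure $(a,\sigma)$ with a small infinitesimal braiding $t$. A
braided tensor equivalence between quasisymmetric categories is also a
symmetric tensor equivalence for these structures, and it intertwines the
infinitesimal braidings.
\end{corollary}

\begin{proof}
Existence is Proposition \ref{axioms}. In any solution $\beta^2=e^t$, which
forces \eqref{tsig}, and then $a$ is determined by Lemma \ref{fixed}. A
braided tensor equivalence intertwines the constraints $\alpha$ and $\beta$
of the two categories. Hence it intertwines $t$, $\sigma$ and each iterate
$T^m(1)$, and therefore also $a$.
\end{proof}

\section{Classification of quasisymmetric categories}

\subsection{Supergroups and nilpotent tensors}

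We consider pairs $(G,u)$, where $G$ is an affine proalgebraic supergroup,
$u\in G(\CC)$, $u^2=1$, and conjugation by $u$ is the parity automorphism of
$\mathcal O(G)$. The symmetric tensor category $\Rep(G,u)$ consists of the
finite dimensional representations of $G$ whose parity operator is given by
$u$.

\begin{theorem}[Deligne \cite{De}]\label{deligne}
Every symmetric tensor category of exponential growth is equivalent to some
$\Rep(G,u)$. Every symmetric tensor equivalence $\Rep(G',u')\to\Rep(G,u)$ is
isomorphic, as a tensor functor, to the pullback $\phi^*$ along an
isomorphism $\phi:G\to G'$ with $\phi(u)=u'$.
\end{theorem}

The two assertions express the existence and the uniqueness of a super fiber
functor. For categories which are not finitely $\ot$-generated, Deligne's
argument is written out in \cite[\S6.4]{Co}.

Let $\m$ be the augmentation ideal of $\mathcal O(G)$, and let $V=\m/\m^2$.
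Then $\g=\mathrm{Lie}(G)=V^*$. Tensor products of such dual spaces are
completed, so that $\g\ot\g=(V\ot V)^*$. Let $\uu$ be the Lie superalgebra of
the unipotent radical of $G$, that is, of the common kernel of its
irreducible representations. Following \cite{EG}, call $t\in\g\ot\g$
{\it nilpotent} if $t\in\g\ot\uu+\uu\ot\g$.

\begin{lemma}\label{tensor}
The action of $\g\ot\g$ on products of two representations gives a bijection
from $(S^2\g)^G$ to the set of infinitesimal braidings on $\Rep(G,u)$.
Nilpotent tensors correspond exactly to small infinitesimal braidings.
\end{lemma}

\begin{proof}
Every finite dimensional representation of $G$ is the direct sum of an object
of $\Rep(G,u)$ and the parity shift of another one. So Tannakian
reconstruction identifies natural even linear operators on
$X_1\ot\dots\ot X_n$, for $X_i\in\Rep(G,u)$, with even linear functionals on
$\mathcal O(G)^{\ot n}$. For a functional $t$ on $\mathcal O(G)^{\ot2}$, the
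equation $t_{12,3}=t_{13}+t_{23}$ reads
$$
t(fg\ot h)=\varepsilon(g)\,t(f\ot h)+\varepsilon(f)\,t(g\ot h),
$$
where $\varepsilon$ is the counit. It means that $t$ kills $\CC1+\m^2$ in the
first argument. Compatibility with $\sigma$ means that $t$ is supersymmetric,
so the two conditions together say that $t\in S^2\g$. The corresponding
operators are morphisms of representations if and only if $t$ is
$G$-invariant (invariance under $u$ makes $t$ even).

Let $V_s\subset V$ be the span of the differentials at the identity of the
matrix coefficients of simple objects. Then $\uu=V_s^\perp$. An infinitesimal
braiding is small if and only if its tensor vanishes on $V_s\ot V_s$. Choosing
a complement to $V_s$, we see that the annihilator of $V_s\ot V_s$ is
$\g\ot\uu+\uu\ot\g$.
\end{proof}

For nilpotent $t\in(S^2\g)^G$, let $\cC(G,u,t)$ be the quasisymmetric
category obtained from $\Rep(G,u)$ and $t$ by \eqref{drin}. It has
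exponential growth. We abbreviate $\cC(G,1,t)$ to $\cC(G,t)$.

\subsection{The classification theorem}

We can now prove the theorem of Etingof and Gelaki.

\begin{theorem}\label{main}
(i) Every quasisymmetric category of exponential growth is braided equivalent
to $\cC(G,u,t)$ for some pair $(G,u)$ and some nilpotent $t\in(S^2\g)^G$.

(ii) The categories $\cC(G,u,t)$ and $\cC(G',u',t')$ are braided equivalent
if and only if there is an isomorphism $\phi:G\to G'$ with $\phi(u)=u'$ and
$(d\phi\ot d\phi)(t)=t'$.

(iii) Every braided unipotent category is braided equivalent to $\cC(G,t)$
for a prounipotent proalgebraic group $G$ and an element $t\in(S^2\g)^G$, and
the pair $(G,t)$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
(i) By Corollary \ref{invert}, the category comes from a symmetric structure
with a small infinitesimal braiding. The abelian category and the tensor
product are unchanged, so this symmetric category has exponential growth. By
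Theorem \ref{deligne} it is equivalent to some $\Rep(G,u)$, and by Lemma
\ref{tensor} the infinitesimal braiding becomes a nilpotent
$t\in(S^2\g)^G$. The equivalence respects the formulas \eqref{drin}, so it is
a braided equivalence with $\cC(G,u,t)$.

(ii) If $\phi$ exists, then $\phi^*$ is a braided equivalence. Conversely,
let $F:\cC(G',u',t')\to\cC(G,u,t)$ be a braided equivalence. By Corollary
\ref{invert}, $F$ is a symmetric tensor equivalence
$\Rep(G',u')\to\Rep(G,u)$ which intertwines $t'$ with $t$. By Theorem
\ref{deligne} and the naturality of $t$, we may assume that $F=\phi^*$ for an
isomorphism $\phi$ with $\phi(u)=u'$. Then $(d\phi\ot d\phi)(t)$ and $t'$
define the same infinitesimal braiding on $\Rep(G',u')$, so they are equal by
Lemma \ref{tensor}.

(iii) By Example \ref{unip} and (i), the category is equivalent to some
$\cC(G,u,t)$. Every object of $\Rep(G,u)$ is an iterated extension of $\one$,
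hence purely even. So $u$ acts trivially in all representations, and $u=1$.
Then the parity automorphism of $\mathcal O(G)$ is trivial, so $G$ is an
ordinary proalgebraic group. Its only irreducible representation is the
trivial one, so it is prounipotent. For such a group $\uu=\g$, and every $t$
is nilpotent. Uniqueness is a special case of (ii).
\end{proof}

\begin{remark}
Theorem \ref{main} holds for each associator $\Phi$, and we never used that
$\Phi$ is the exponential of a Lie series. For Lie associators, the
equivalence class of $\cC(G,u,t)$ is known not to depend on $\Phi$
\cite[Proposition 2.15]{EG}. That separate fact plays no role in the proof.
\end{remark}

\end{document}
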